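# A short variational proof of the Helffer–Kachmar asymptotics for a vanishing magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Helffer–Kachmar formulas for the Ginzburg–Landau ground state energy when the applied field vanishes along a curve. It rests on one coercivity inequality, one cut-off, and coordinates in which the field is exactly linear. It uses no Euler–Lagrange equation, maximum principle, elliptic regularity, spectral asymptotics or decay estimate.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be bounded, smooth and simply connected. Let $B_0$ be smooth near $\overline\Omega$, with $|B_0|+|\nabla B_0|>0$ on $\overline\Omega$. Put $\Gamma=\{x\in\overline\Omega:B_0(x)=0\}$ and assume that $\Gamma\cap\partial\Omega$ is finite. Let $\mathrm E_{\rm gs}$ be the infimum over $H^1(\Omega;\mathbb C)\times H^1(\Omega;\mathbb R^2)$ of
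$$
\mathcal E(\psi,\mathbf A)=\int_\Omega\Big(|(\nabla-i\kappa H\mathbf A)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+(\kappa H)^2|\operatorname{curl}\mathbf A-B_0|^2\Big).
$$

Put $Q_r=(-\frac r2,\frac r2)^2$, $S_r=(-\frac r2,\frac r2)\times\mathbb R$, $\mathbf a_0=\frac12(-x_2,x_1)$ and $\mathbf a_1=(-\frac12x_2^2,0)$. For $b,L>0$, the two model energies are
$$
g(b)=\lim_{r\to\infty}\frac1{r^2}\inf_{u\in H^1_0(Q_r)}\int\Big(b|(\nabla-i\mathbf a_0)u|^2-|u|^2+\tfrac12|u|^4\Big),
$$
$$
E(L)=\lim_{r\to\infty}\frac1{r}\inf_{u\in H^1_0(S_r)}\int\Big(|(\nabla-i\mathbf a_1)u|^2-L^{-2/3}|u|^2+\tfrac12L^{-2/3}|u|^4\Big).
$$
We prove that these limits exist in Lemma 3. The functions $g(b)$ and $L^{2/3}E(L)$ are nondecreasing, hence measurable. We write
$$
e(L)=L^{1/3}E(L),\qquad \sigma=\frac H{\kappa^2},\qquad N=\frac{\kappa^3}H=\frac\kappa\sigma .
$$

**Theorem.** *Let $\kappa\to\infty$, with $H/\kappa\to\infty$ and $\sigma$ bounded. Then*
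$$
\mathrm E_{\rm gs}=\kappa\int_\Gamma e\big(\sigma|\nabla B_0|\big)\,ds+o(N).\tag{a}
$$
*If moreover $\sigma\to0$, then also*
$$
\mathrm E_{\rm gs}=\kappa^2\int_\Omega g\Big(\frac H\kappa|B_0|\Big)\,dx+o(N).\tag{b}
$$

### Previous results

The function $g$ comes from Sandier–Serfaty [SS]; see also Fournais–Kachmar [FK]. Attar [A] treated variable fields with $H$ of order $\kappa$.

Helffer and Kachmar [HK1, Theorem 1.1] proved (a) for $\kappa^{3/2}\ll H\lesssim\kappa^2$, and (b) for $\kappa\ll H\lesssim\kappa^{3/2}$. In [HK2] they showed, using results of [HK1], that the two expressions agree up to $o(N)$ when $\kappa\ll H\ll\kappa^2$. The Theorem above is the combined result of these two papers. Kachmar and Nasrallah [KN] refined (a) near the critical field, again using the analysis of [HK1]. I know of no earlier proof independent of that analysis.

### What is new

The contribution is the proof, which uses no result from these papers. It makes three simplifications.

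1. **One inequality replaces the a priori theory.** The proof in [HK1] needs weighted decay estimates in the strip, elliptic estimates for the Ginzburg–Landau system, and Agmon estimates based on Neumann eigenvalue asymptotics (its Theorem 3.3 and Sections 4 and 6). Lemma 1 replaces all of these. It holds for arbitrary configurations and follows from one integration by parts.

2. **One cut-off does all the localization.** Lemma 2 constructs both model energies, removes the boundary, and splits the energy into cells. Upper and lower bounds come together.

3. **The threshold $\kappa^{3/2}$ disappears.** In [HK1] the potential is Taylor expanded on discs of radius $\ll H^{-1/3}$. These cover the superconducting layer, of width $\kappa/H$, only if $H\gg\kappa^{3/2}$. We instead make the field exactly linear and let the metric carry the error. The cells along $\Gamma$ are then independent of $\kappa$.

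Sections 2–5 contain the whole proof. Section 6 is a supplement: it derives the local estimates of [HK1, Theorem 1.5] and extends them to almost minimizers.

The tools are classical. Inequality (4) is a weighted form of the standard commutator bound [FH, Lemma 1.4.1]; see [Mo, Sh] for lower bounds in the linear problem with vanishing fields. Identity (6) is the IMS formula. Defining model energies by subadditivity follows [SS, FK, HK1]. The coordinates in Section 5 are an explicit version of Martinet's normal form for a two-form [Ma].

## 2. Rescaling and notation

Write $\nabla_A=\nabla-iA$ and
$$
G_A(u)=\int\Big(|\nabla_Au|^2-|u|^2+\tfrac12|u|^4\Big),\qquad
T_A(u)=\int\Big(|\nabla_Au|^2+|u|^2+\tfrac12|u|^4\Big).
$$
Extend $B_0$ to a function in $C_c^\infty(\mathbb R^2)$. Set
$$
u(x)=\psi(x/\kappa),\qquad A(x)=H\mathbf A(x/\kappa),\qquad B(x)=\frac H\kappa B_0(x/\kappa).
$$
Then, with integrals over $\kappa\Omega$,
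$$
\mathcal E(\psi,\mathbf A)=G_A(u)+\kappa^2\|\operatorname{curl}A-B\|_2^2.\tag{1}
$$

Since $\nabla B=\sigma(\nabla B_0)(\cdot/\kappa)$, we can fix $\Lambda$ independent of $\kappa$ with $|\nabla B|\le\Lambda$. A *field* is a smooth function $\beta:\mathbb R^2\to\mathbb R$ with $|\nabla\beta|\le\Lambda$. A *potential* of $\beta$ is a smooth $F$ with $\operatorname{curl}F=\beta$. We use three kinds of fields: $B$, the linear fields $Lx_2$, and constants.

For open $U$, let $H^1_c(U)$ be the set of $H^1$ functions with compact support in $U$, and put
$$
m_\beta(U)=\inf\{G_F(u):u\in H^1_c(U)\}\le0 .
$$
By gauge invariance this does not depend on $F$. If $U$ is simply connected, a potential defined only on $U$ gives the same value. The quantity $m_\beta(U)$ decreases as $U$ grows, and is additive over finite disjoint unions.

Constants $C$ depend only on $\Omega$, $B_0$ and $\Lambda$. The symbol $o(\cdot)$ refers to $\kappa\to\infty$ with all auxiliary choices fixed. We write $|\cdot|$ for area and $\operatorname{len}$ for length.

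## 3. Two inequalities

We consider two settings:

* (i) $V=\kappa\Omega$ with $\kappa\ge1$, and $u,A\in H^1(V)$;
* (ii) $V$ is any open set, $u\in H^1_c(V)$, and $A$ is a potential of $\beta$.

**Lemma 1 (coercivity).** *There is $K\ge1$, depending only on $\Omega$ and $\Lambda$, with the following property. Let $\beta$ be a field and $Z_\beta=\{|\beta|\le K\}$. In both settings,*
$$
T_A(u)\le3G_A(u)+2\|\operatorname{curl}A-\beta\|_2^2+64\,|Z_\beta\cap\{u\ne0\}|.\tag{2}
$$

In particular, if $F$ is a potential of $\beta$, then
$$
G_F(u)\ge-22\,|Z_\beta\cap\{u\neq0\}|,\qquad\text{and}\qquad T_F(u)\le64\,|Z_\beta\cap V|\ \text{ if }G_F(u)\le0.\tag{3}
$$

*Proof.* Put $c=\operatorname{curl}A-\beta$ and
$$
M=\|u\|_2^2,\qquad P=\|\nabla_Au\|_2^2+\tfrac12\|u\|_4^4+\|c\|_2^2 .
$$
Inequality (2) says that $M\le\frac12P+16|Z_\beta\cap\{u\ne0\}|$. So we may assume $P<2M$. We will show that at least half of the mass $M$ lies in $Z_\beta$.

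*Mass near the boundary.* In setting (i), let $\rho(x)=\operatorname{dist}(x,\partial V)$. For $f\in W^{1,1}(V)$ and $\eta>0$,
$$
\int_{\{\rho<\eta\}}|f|\le C_\Omega\,\eta\int_V\big(\kappa^{-1}|f|+|\nabla f|\big).
$$
For $\kappa=1$ this is the fundamental theorem of calculus along the normals to $\partial\Omega$. The general case follows by scaling.

Take $f=|u|^2$, so that $|\nabla f|=2|\operatorname{Re}(\bar u\nabla_Au)|\le2|u||\nabla_Au|$. The right side is then at most $4C_\Omega\eta M$. Fix $\eta=1/(16C_\Omega)$, and put $\chi=\min(1,\rho/\eta)$. In setting (ii), put $\chi=1$. In both settings the mass in $\{\chi<1\}$ is at most $M/4$.

*Mass where the field is large.* Write $\nabla_A=(\Pi_1,\Pi_2)$. For smooth $u$ and $A$, the relation $[\Pi_1,\Pi_2]=-i\operatorname{curl}A$ gives
$$
(\operatorname{curl}A)|u|^2=2\operatorname{Im}\big(\overline{\Pi_1u}\,\Pi_2u\big)-\operatorname{curl}\operatorname{Im}(\bar u\nabla_Au).
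$$
Let $\phi$ be Lipschitz with $|\phi|\le1$, and with $\phi=0$ on $\partial V$ in setting (i). Multiplying by $\phi$ and integrating by parts yields
$$
\int\phi\,(\operatorname{curl}A)|u|^2\le\|\nabla_Au\|_2^2+\|\nabla\phi\|_\infty\|u\|_2\|\nabla_Au\|_2 .\tag{4}
$$
This extends to our $u$ and $A$ by density, since $H^1\subset L^4$.

Choose $\phi=\chi\cdot\max(-1,\min(1,\beta))$. Since $\int|c||u|^2\le P<2M$, we get
$$
\int\phi\beta|u|^2\le(4+2\Lambda+2/\eta)M=:\tfrac14KM .
$$
Now $\phi\beta\ge0$ everywhere, and $\phi\beta>K$ on $\{\chi=1\}\setminus Z_\beta$. So the mass in this last set is at most $M/4$.

*Conclusion.* By Cauchy–Schwarz and $\|u\|_4^4\le2P<4M$,
$$
\frac M2\le\int_{Z_\beta}|u|^2\le|Z_\beta\cap\{u\ne0\}|^{1/2}(4M)^{1/2}.
$$
Hence $M\le16|Z_\beta\cap\{u\ne0\}|$. ∎

**Lemma 2 (cutting).** *Let $F$ be a potential of a field $\beta$, and let $V,u$ be as in (i) or (ii). For open $U\subset V$ and $d>0$, put*
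$$
Y=\{x\in Z_\beta\cap V:\operatorname{dist}(x,\mathbb R^2\setminus U)<d\}.
$$
*Then $G_F(u)\ge m_\beta(U)-C\big(d^{-2}|Z_\beta\cap V|+|Y|\big)$. In particular, if $|Z_\beta\cap V|<\infty$,*
$$
0\le m_\beta(U)-m_\beta(V)\le C\big(d^{-2}|Z_\beta\cap V|+|Y|\big).\tag{5}
$$

*Proof.* We may assume $G_F(u)\le0$. Choose a function $\theta$ with $|\nabla\theta|\le\pi/d$ that equals $0$ where $\operatorname{dist}(x,\mathbb R^2\setminus U)\le d/2$, and equals $\pi/2$ where this distance is at least $d$. Pointwise,
$$
|\nabla_Fu|^2=|\nabla_F(u\sin\theta)|^2+|\nabla_F(u\cos\theta)|^2-|\nabla\theta|^2|u|^2 .\tag{6}
$$
Since $\sin^4\theta+\cos^4\theta\le1$, it follows that
$$
G_F(u)\ge G_F(u\sin\theta)+G_F(u\cos\theta)-\pi^2d^{-2}\|u\|_2^2 .\tag{7}
$$
The first term is at least $m_\beta(U)$. By (3), the second is at least $-22|Y|$, and $\|u\|_2^2\le64|Z_\beta\cap V|$. ∎

## 4. The model energies and an area bound

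**Lemma 3.** *The limits defining $E$ and $g$ exist. For $r\ge1$,*
$$
|m_{Lx_2}(W)-r\,e(L)|\le Cr^{1/3}/L\quad\text{if }\ 4K/r\le L\le\Lambda,\ \ W\text{ is open, and } Q_r\subset W\subset S_r,\tag{8}
$$
$$
|m_b(Q_r)-r^2g(|b|)|\le Cr^{4/3}\quad\text{for every constant }b\ne0 .\tag{9}
$$
*Moreover $|e(L)|\le C/L$ for $L\le\Lambda$, $|g|\le\frac12$, and $g=0$ on $(K,\infty)$.*

*Proof.* By truncation and density, we may replace $H^1_0$ by $H^1_c$ in the definitions of $E$ and $g$. The substitutions $x=L^{1/3}y$ and $x=b^{1/2}y$ turn those definitions into
$$
e(L)=\lim_{R\to\infty}\frac{m_{Lx_2}(S_R)}R,\qquad g(b)=\lim_{R\to\infty}\frac{m_b(Q_R)}{R^2}.
$$
Let $R>r$, $n=\lfloor R/r\rfloor$ and $d=r^{1/3}/4$.

For the field $Lx_2$, apply (5) with $V=S_R$ and with $U$ the union of $n$ horizontal translates of $W$, placed side by side. Here $Z_{Lx_2}=\{|x_2|\le K/L\}$ and $K/L+d\le r/2$. So $Y$ contains only points within $d$ of the vertical sides, and points of a leftover strip of width less than $r$. Thus $|Y|\le(2K/L)(2dn+r)$, and
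$$
0\le n\,m_{Lx_2}(W)-m_{Lx_2}(S_R)\le\frac CL\big(Rr^{-2/3}+r\big).
$$
Divide by $R$ and let $R\to\infty$. The upper and lower limits of $m_{Lx_2}(S_R)/R$ both lie within $Cr^{-2/3}/L$ of $m_{Lx_2}(W)/r$, which is finite by (3). As $r$ may be arbitrarily large, the limit exists and (8) holds. Since $\Lambda$ may be fixed as large as we like, $E(L)$ exists for all $L>0$.

For a constant field $b$, apply (5) with $V=Q_R$ and with $U$ a union of $n^2$ disjoint translates of $Q_r$. This gives
$$
0\le n^2m_b(Q_r)-m_b(Q_R)\le C\big(R^2r^{-2/3}+Rr\big).
$$
We conclude in the same way, noting that $m_{-b}=m_b$ by complex conjugation.

The last assertions follow from (3) and from $-|u|^2+\frac12|u|^4\ge-\frac12$. ∎

**Lemma 4.** *For every fixed closed set $\Sigma\subset\mathbb R^2$,*
$$
\big|\{x\in\kappa\Omega:\ |B(x)|\le K+1,\ \operatorname{dist}(x,\kappa\Sigma)\le\sqrt\kappa\}\big|\le CN\operatorname{len}(\Gamma\cap\Sigma)+o(N).
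$$
*In particular, $|\kappa\Omega\cap\{|B|\le K+1\}|\le CN$ for large $\kappa$.*

*Proof.* Cover $\Gamma$ by the interiors of finitely many compact sets, each contained in a smooth chart whose second coordinate is $B_0$. For small $t$, these sets cover
$$
X_{t,\rho}=\{x\in\overline\Omega:|B_0(x)|\le t,\ \operatorname{dist}(x,\Sigma)\le\rho\}.
$$
In coordinates, the part of $X_{t,\rho}$ in one of them lies in $J_{t,\rho}\times[-t,t]$, where $J_{t,\rho}$ is its projection on the first axis. As $t,\rho\downarrow0$, the compact sets $J_{t,\rho}$ decrease to the projection of a subset of $\Gamma\cap\Sigma$. Hence
$$
|X_{t,\rho}|\le Ct\big(\operatorname{len}(\Gamma\cap\Sigma)+o(1)\big)\qquad\text{as }t,\rho\to0 .
$$
Take $t=(K+1)\kappa/H$ and $\rho=\kappa^{-1/2}$, and multiply by $\kappa^2$. ∎

## 5. Proof of the Theorem

The Theorem follows from Proposition 5 and the case $D=\Omega$ of Proposition 6. From now on, $F$ is a potential of $B$.

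**Proposition 5.** $\mathrm E_{\rm gs}=m_B(\kappa\Omega)+o(N)$.

*Proof.* Taking $A=F$ in (1) gives $\mathrm E_{\rm gs}\le m_B(\kappa\Omega)\le0$.

Conversely, consider any configuration with $\mathcal E\le N$, and put $c=\operatorname{curl}A-B$ on $\kappa\Omega$. By (1), (2) and Lemma 4,
$$
T_A(u)+\kappa^2\|c\|_2^2\le3\mathcal E+64|Z_B\cap\kappa\Omega|\le CN .\tag{10}
$$
Extend $c$ by zero and let $a=\frac{(-x_2,x_1)}{2\pi|x|^2}*c$, so that $\operatorname{curl}a=c$. On the disc of radius $\kappa\operatorname{diam}\Omega$, the kernel has $L^{4/3}$ norm $C\kappa^{1/2}$. Young's inequality gives $\|a\|_{L^4(\kappa\Omega)}^2\le C\kappa\|c\|_2^2\le CN/\kappa$. Therefore
$$
\|au\|_2^2\le\|a\|_4^2\|u\|_4^2\le CN^{3/2}/\kappa=CN(\kappa/H)^{1/2}=o(N).
$$

The vector field $A-F-a\in L^4(\kappa\Omega)$ is curl free. As $\Omega$ is simply connected, it equals $\nabla\varphi$ for a real function $\varphi$. Then $v=e^{-i\varphi}u$ lies in $H^1(\kappa\Omega)$, and $\nabla_Fv=e^{-i\varphi}(\nabla_Au+iau)$. So
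$$
|v|=|u|,\qquad\int\Big||\nabla_Fv|^2-|\nabla_Au|^2\Big|\le2\|\nabla_Au\|_2\|au\|_2+\|au\|_2^2=o(N).\tag{11}
$$
Apply Lemma 2 to $v$, with $U=V=\kappa\Omega$ and $d=\sqrt\kappa$. Lemma 4 with $\Sigma=\partial\Omega$ gives $|Y|=o(N)$. Hence, uniformly in the configuration,
$$
\mathcal E=G_F(v)+\kappa^2\|c\|_2^2+o(N)\ \ge\ m_B(\kappa\Omega)+\kappa^2\|c\|_2^2-o(N).\tag{12}
$$
Taking the infimum finishes the proof. ∎

**Proposition 6.** *Let $D\subset\Omega$ be open, with $\operatorname{len}(\Gamma\cap\partial D)=0$. Then*
$$
m_B(\kappa D)=\kappa\int_{\Gamma\cap D}e(\sigma|\nabla B_0|)\,ds+o(N).\tag{13}
$$
*If $\sigma\to0$, then also*
$$
m_B(\kappa D)=\int_{\kappa D}g(|B|)\,dx+o(N).\tag{14}
$$

*Proof of (13).* Fix $\delta\in(0,\frac12)$. Choose finitely many disjoint compact arcs in $\Gamma\cap D$ that cover it up to length $\delta$.

*Step 1: coordinates.* Nothing in this step depends on $\kappa$. Near each arc use tubular coordinates $x=\gamma(s)+t\nu(s)$. Here $s$ is arc length, $\nu=\nabla B_0/|\nabla B_0|$, and $(\gamma',\nu)$ is positively oriented. Write
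$$
B_0\,dx_1\wedge dx_2=f(s,t)\,ds\wedge dt .
$$
Then $f(s,0)=0$ and $\partial_tf(s,0)=|\nabla B_0(\gamma(s))|$. By Taylor's formula,
$$
\int_0^tf(s,t')\,dt'=\tfrac12t^2q(s,t),\qquad q\text{ smooth},\qquad q(s,0)=|\nabla B_0(\gamma(s))|>0 .
$$

Cut the arcs into open subarcs $I$, with lengths $\ell_I\le\ell$ and midpoints $s_I$. For small $\ell$, the cells $U_I=\{\gamma(s)+t\nu(s):\gamma(s)\in I,\ |t|<\ell\}$ are disjoint, simply connected, and contained in $D$. Given any $p\in I$, put $\lambda=|\nabla B_0(p)|$ and define $y=\Phi(x)$ on $U_I$ by
$$
y_1=s-s_I,\qquad y_2=t\sqrt{q(s,t)/\lambda}.
$$
Since $\partial_t(\lambda y_2^2/2)=f$, we have the exact identity
$$
B_0\,dx_1\wedge dx_2=\lambda y_2\,dy_1\wedge dy_2 .\tag{15}
$$

Uniformly in $I$ and $p$, the matrix $\partial y/\partial(s,t)$ is within $O(\ell)$ of the identity, and $\partial x/\partial(s,t)$ is within $O(\ell)$ of a rotation. Fix $\ell$ so small that $\partial_ty_2\ge\frac12$ and the singular values of the differential $\Phi'$ lie in $[1-\delta,1+\delta]$. Then $\Phi$ is a diffeomorphism onto its image, and
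$$
Q_{\ell_I}\subset\Phi(U_I)\subset S_{\ell_I}.
$$

*Step 2: one cell.* Put $L=\sigma\lambda$ and $W=\kappa\Phi(U_I)$. Then $L\le\Lambda$ and $\kappa/L\le CN$. Let $\Psi(x)=\kappa\Phi(x/\kappa)$, which maps $\kappa U_I$ onto $W$.

By (15), the pull-back $\widetilde F=(\Psi')^{T}(L\mathbf a_1)\circ\Psi$ is a potential of $B$ on $\kappa U_I$. For $w\in H^1_c(W)$,
$$
\nabla_{\widetilde F}(w\circ\Psi)=(\Psi')^{T}(\nabla_{L\mathbf a_1}w)\circ\Psi .
$$
So the bijection $w\mapsto w\circ\Psi$ and its inverse change each of the three integrals in $G$ by a factor $1+O(\delta)$. They therefore change $G$ by at most $C\delta T$.

In both infima we need only functions with $G\le0$, and for these (3) bounds $T$. Since $|Z_{Lx_2}\cap W|\le2K\kappa\ell_I/L\le CN\ell_I$, we obtain
$$
|m_B(\kappa U_I)-m_{Lx_2}(W)|\le C\delta\big(|Z_B\cap\kappa U_I|+N\ell_I\big).
$$
Because $\kappa\sigma=H/\kappa\to\infty$, estimate (8) applies with $r=\kappa\ell_I$ for large $\kappa$. Its error is $o(N)$. Thus, uniformly in $p\in I$,
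$$
\big|m_B(\kappa U_I)-\kappa\ell_I\,e(\sigma|\nabla B_0(p)|)\big|\le C\delta\big(|Z_B\cap\kappa U_I|+N\ell_I\big)+o(N).
$$

*Step 3: summation.* Average over $p\in I$ and sum over the finitely many $I$. With $U=\bigcup_I U_I$, and using $|Z_B\cap\kappa\Omega|\le CN$, we get
$$
\Big|m_B(\kappa U)-\kappa\int_{\Gamma\cap U}e(\sigma|\nabla B_0|)\,ds\Big|\le C\delta N+o(N).
$$
Replacing $\Gamma\cap U$ by $\Gamma\cap D$ costs at most $C\delta N$, since $|e(L)|\le C/L$. Replacing $m_B(\kappa U)$ by $m_B(\kappa D)$ costs at most $C\delta N+o(N)$, by (5) with $d=\sqrt\kappa$ and Lemma 4 with $\Sigma=\overline D\setminus U$. As $\delta$ is arbitrary, (13) follows. ∎

*Proof of (14).* Fix $r\ge1$, and take $\kappa$ so large that $\sigma r^2$ is small. Tile the plane by open squares of side $r$. Let $U$ be the union of those that lie in $\kappa D$ and meet $Z_B$.

On $U$ we have $|B|\le K+C\sigma r\le K+1$. Apart from the grid lines, every point of $(Z_B\cap\kappa D)\setminus U$ is within $2r$ of $\kappa\,\partial D$. So Lemma 4 gives
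$$
|U|\le CN,\qquad|(Z_B\cap\kappa D)\setminus U|=o(N).\tag{16}
$$

Let $Q$ be one of the squares of $U$, and let $p\in Q$. The vector field
$$
a(x)=\Big(0,\int_{p_1}^{x_1}\big(B(z,x_2)-B(p)\big)\,dz\Big)
$$
has curl $B-B(p)$, and $|a|\le C\sigma r^2$ on $Q$. For functions supported in $Q$, adding $\pm a$ to a potential changes $G$ by at most $C\sigma r^2T$. By (3), as before,
$$
|m_B(Q)-m_{B(p)}(Q)|\le C\sigma r^2|Q| .
$$
Apply (9) with $b=B(p)$, which is nonzero for almost every $p$. Averaging over $p\in Q$ and summing over $Q$ gives
$$
\Big|m_B(U)-\int_Ug(|B|)\Big|\le C(\sigma r^2+r^{-2/3})N .
$$
Replacing $U$ by $\kappa D$ in the integral costs $o(N)$ by (16), since $g(|B|)$ is bounded and vanishes outside $Z_B$. Replacing $m_B(U)$ by $m_B(\kappa D)$ costs at most $Cr^{-2/3}N+o(N)$, by (16) and (5) with $d=r^{1/3}$. Let $\kappa\to\infty$ and then $r\to\infty$. ∎

This completes the proof of the Theorem.

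## 6. Two by-products

**Matching of the models.** Compare (a) and (b) on the unit disc, with $B_0=x_2$ and $\sigma=\kappa^{-1/2}$. By (4) with $\phi=1$, the function $g$ vanishes on $[1,\infty)$. We obtain
$$
L^{4/3}E(L)\longrightarrow2\int_0^1g(b)\,db\qquad(L\to0),
$$
which is [HK2, Theorem 1.1].

**Local estimates.** Together with Proposition 6, the next statement gives the local estimates of [HK1, Theorem 1.5]. It requires neither exact minimality nor smoothness of $D$.

**Corollary.** *Under the hypotheses of (a), suppose that $\mathcal E(\psi,\mathbf A)\le\mathrm E_{\rm gs}+o(N)$. Let $D$ be as in Proposition 6. Then*
$$
(\kappa H)^2\int_\Omega|\operatorname{curl}\mathbf A-B_0|^2=o(N),
$$
$$
\int_D\Big(|(\nabla-i\kappa H\mathbf A)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)=m_B(\kappa D)+o(N),
$$
$$
\kappa^2\int_D|\psi|^4=-2m_B(\kappa D)+o(N).
$$

*Proof.* The first claim follows from (12).

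Let $v$ be as in (11), and put $D'=\Omega\setminus\overline D$. Take $\theta$ from Lemma 2, with $U=\kappa(D\cup D')$ and $d=\sqrt\kappa$. Lemma 4 gives $|Y|=o(N)$. Write $v_0=v\cos\theta$, and let $v_1,v_2$ be the parts of $v\sin\theta$ in $\kappa D$ and $\kappa D'$. By (7), (12) and $\mathrm E_{\rm gs}\le m_B(U)$,
$$
G_F(v_0)+\big[G_F(v_1)-m_B(\kappa D)\big]+\big[G_F(v_2)-m_B(\kappa D')\big]\le o(N).
$$
Both brackets are nonnegative, and $3G_F(v_0)\ge T_F(v_0)-o(N)$ by (2). Hence
$$
T_F(v_0)=o(N),\qquad G_F(v_1)=m_B(\kappa D)+o(N).
$$
On $\kappa D$ we have $|v|^2=|v_1|^2+|v_0|^2$ and $0\le|v|^4-|v_1|^4\le2|v|^2|v_0|^2$. With (6), (10) and (11), this shows that each of the three integrals of $G_A(u)$, restricted to $\kappa D$, differs by $o(N)$ from the corresponding integral of $G_F(v_1)$. The second claim follows.

Finally, for fixed $|\varepsilon|<1$,
$$
-o(N)\le G_F(\sqrt{1+\varepsilon}\,v_1)-G_F(v_1)=\varepsilon\Big(G_F(v_1)+\tfrac12\|v_1\|_4^4\Big)+\tfrac12\varepsilon^2\|v_1\|_4^4 .
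$$
Since $\|v_1\|_4^4\le CN$, taking $\varepsilon$ small and of either sign gives $\|v_1\|_4^4=-2G_F(v_1)+o(N)$. This proves the third claim. ∎
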